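# A short proof of the emergence of fractional Gaussian free field correlations in subcritical long-range Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunaratnam and Panis showed that the renormalised covariance of the subcritical Ising model with couplings proportional to $|x-y|^{-d-\alpha}$ converges, after rescaling, to that of a fractional Gaussian free field. We give a short proof for every $\alpha>0$. It uses only the Griffiths and Lebowitz inequalities and the finiteness of the susceptibility. The sharp asymptotics of the two-point function, which the original proof quotes, is proved directly. The theorem then follows from one dominated convergence lemma, which also gives the logarithmic case $\alpha\in2\mathbb N$ after differentiation in the scale.

## 1. The theorem

### The model

Let $d\ge2$, $\alpha>0$ and $s=d+\alpha$. We absorb the inverse temperature into the couplings:
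$$J(x)=b|x|^{-s}\quad(x\neq0),\qquad J(0)=0 .$$
For finite $\Lambda\subset\mathbb Z^d$, let $\langle\cdot\rangle_\Lambda$ be the probability measure on $\{\pm1\}^\Lambda$ with weight $\exp\sum_{\{x,y\}\subset\Lambda}J(x-y)\sigma_x\sigma_y$. Let $\langle\cdot\rangle$ be its limit as $\Lambda\uparrow\mathbb Z^d$, and put $G(x)=\langle\sigma_0\sigma_x\rangle$. We assume that $b\ge 0$ is below the threshold for spontaneous magnetisation.

We use three classical facts. The first two hold for every finite Ising model with nonnegative pair couplings and no field.

* **Griffiths' inequalities** [Gr]. Two-point functions are nonnegative and nondecreasing in every coupling. In particular, $\langle\sigma_x\sigma_y\rangle_\Lambda\uparrow G(y-x)=G(x-y)$.
* **Lebowitz' inequality** [Le]. For any sites $w,x,u,v$,
$$\operatorname{Cov}(\sigma_w\sigma_x,\sigma_u\sigma_v)\le\langle\sigma_w\sigma_u\rangle\langle\sigma_x\sigma_v\rangle+\langle\sigma_w\sigma_v\rangle\langle\sigma_x\sigma_u\rangle .$$
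* **Finite susceptibility** [ABF]. Below the threshold, $\chi:=\sum_xG(x)<\infty$. This is already needed to state the theorem.

### Statement

Let $m$ be the largest even integer strictly less than $\alpha$. Let $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$ and $\Sigma_L=\sum_{x,y\in\Lambda_L}G(y-x)$. Fix $f,g\in C_c^\infty(\mathbb R^d)$, and write
$$P_{a,j}(u)=\frac1{j!}(u\cdot\nabla)^jg(a)$$
for the term of degree $j$ in the Taylor expansion of $g$ at $a$. The expectation of the renormalised product of [GP], taken term by term as there, is
$$E_L=\frac{2^d}{\Sigma_L}\sum_{x,y\in\mathbb Z^d}f\Big(\frac xL\Big)\Big[g\Big(\frac yL\Big)-\sum_{j=0}^mP_{x/L,\,j}\Big(\frac{y-x}L\Big)\Big]\langle\sigma_x\sigma_y\rangle .$$

Define the constants
$$h_j=\frac1{2^jj!\,d(d+2)\cdots(d+2j-2)},\qquad H_j=|S^{d-1}|\,h_j,\qquad C(\alpha,d)=\frac{2^\alpha\,\Gamma(s/2)}{\pi^{d/2}\,\Gamma(-\alpha/2)},$$
where $h_0=1$. For $\alpha\notin2\mathbb N$, put
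$$\mathcal Dg(a)=\lim_{\varepsilon\downarrow0}\int_{|u|>\varepsilon}\Big(g(a+u)-\sum_{j=0}^{m/2}h_j\,\Delta^jg(a)\,|u|^{2j}\Big)\frac{du}{|u|^{s}}. \tag{1}$$
The fractional Gaussian free field $W_\alpha$ has covariance
$$\mathbb E[W_\alpha(f)W_\alpha(g)]=\begin{cases}C(\alpha,d)\int f\,\mathcal Dg,&\alpha\notin2\mathbb N,\\[2pt] (4\pi^2)^{-\alpha/2}\int f\,(-\Delta)^{\alpha/2}g,&\alpha\in2\mathbb N.\end{cases}$$

**Theorem** (Gunaratnam–Panis [GP]). *For every subcritical $b$ and all $f,g\in C^\infty_c(\mathbb R^d)$, the following hold.*

*(i) If $\alpha\notin2\mathbb N$, then*
$$\lim_{L\to\infty}L^\alpha E_L=b\chi\int f\,\mathcal Dg=\frac{b\chi}{C(\alpha,d)}\,\mathbb E[W_\alpha(f)W_\alpha(g)].$$

*(ii) If $\alpha\in2\mathbb N$, then*
$$\lim_{L\to\infty}\frac{L^\alpha}{\log L}E_L=b\chi H_{\alpha/2}\int f\,\Delta^{\alpha/2}g=b\chi H_{\alpha/2}(-4\pi^2)^{\alpha/2}\,\mathbb E[W_\alpha(f)W_\alpha(g)].$$

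This statement corrects two normalisations in the arXiv text of [GP].

* The couplings there are $\mathbf C|x-y|^{-s}$ at inverse temperature $\beta$, and the limits are printed with $b=\beta\mathbf C/2$. That value is right for the Potts normalisation used in their source [Ao]. For the Hamiltonian written in [GP], one has $b=\beta\mathbf C$ and the factor $\frac12$ should be dropped. Our statement covers both conventions.
* Formula (1) is printed there with $H_j$ in place of $h_j$. Since $H_0\ne1$, that integral would diverge. Section 4 checks that (1) gives the intended field.

### Previous work and what is new

The only earlier proof I know is that of [GP]. It has two parts.

The first part is the asymptotics $G(x)\sim\chi^2J(x)$, which [GP] quote. It is due to Newman and Spohn [NS]. According to [SZ], their unpublished proof uses random currents for the upper bound and the random-cluster representation for the lower bound. Aoun's published proof [Ao], which also covers Potts models, uses the random-cluster representation and Hutchcroft's theorem on the exponential tail of cluster volumes.

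The second part deduces the theorem. It uses a mesoscopic cutoff $L^\varepsilon$ in case (i). Case (ii) has a separate analysis, with cutoffs at $\log L$ and $L$ and sums over lattice points in spherical shells. A quantitative estimate of $\Sigma_L$ and a multinomial computation complete the proof.

The theorem is not new. The contribution here is a simpler proof of both parts.

1. The two-point asymptotics is proved with no graphical representation and no cluster-volume estimate. We use the Simon-type inequality and bootstrap of [Si, AN, SZ], which in [SZ] give $G=O(J)$. The observation is that cutting at radius $\varepsilon|x|$ makes this same bootstrap give the sharp constant. For the lower bound we keep the two-box geometry of [NS, Ao], but only need $e^V=1+V+O(V^2)$.
2. Both cases of the theorem follow from one dominated convergence lemma, with no splitting into scales and no shell sums. For even $\alpha$, differentiating in $\log L$ removes the Taylor term that causes the logarithm. The limiting integrand is then an exact radial derivative.

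Sections 2 and 3 contain the whole proof. The letter $C$ denotes constants that may change from line to line.

## 2. The two-point function

**Lemma 1.** *As $|x|\to\infty$, we have $|x|^sG(x)\to A:=b\chi^2$.*

*Proof.* For finite $B\ni0$, let $G_B(x)=\langle\sigma_0\sigma_x\rangle_B$ if $x\in B$, and $G_B(x)=0$ otherwise.

*Lower bound.* Fix $B$ and take $|x|$ large. The Ising measure on $B\cup(x+B)$ is the product $\mathbf E$ of the measures on $B$ and on $x+B$, tilted by $e^V$, where
$$V=\sum_{u,v\in B}J(x+v-u)\,\sigma_u\sigma_{x+v}.$$
Spin-flip symmetry gives $\mathbf E[\sigma_0\sigma_x]=0$. By Griffiths' inequalities and expansion of the exponential,
$$G(x)\ge\frac{\mathbf E[\sigma_0\sigma_xe^V]}{\mathbf E[e^V]}=\sum_{u,v\in B}G_B(u)J(x+v-u)G_B(v)+O(\|V\|_\infty^2). \tag{2}$$
Since $\|V\|_\infty=O(|x|^{-s})$, we get $\liminf|x|^sG(x)\ge b\big(\sum_uG_B(u)\big)^2$. This tends to $A$ as $B\uparrow\mathbb Z^d$.

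*Upper bound.* For real $n>0$, let $B_n=\{u\in\mathbb Z^d:|u|\le n\}$. Let $\partial_n$ be the set of ordered pairs $(u,v)$ with exactly one entry in $B_n$.

In a large finite volume, multiply the couplings between $B_n$ and its complement by $t\in[0,1]$. At $t=0$, the correlation $\langle\sigma_0\sigma_x\rangle$ equals $G_{B_n}(x)$. Its derivative in $t$ is $\sum_{u\in B_n,\,v\notin B_n}J(v-u)\operatorname{Cov}(\sigma_0\sigma_x,\sigma_u\sigma_v)$. Bound this by the Lebowitz and Griffiths inequalities, integrate over $t$, and let the volume grow. This gives
$$G(x)\le G_{B_n}(x)+\sum_{(u,v)\in\partial_n}G(u)J(v-u)G(x-v). \tag{3}$$

Put
$$F(r)=r^s\sup_{|x|\ge r}G(x),\qquad\eta(n)=\sum_{(u,v)\in\partial_n}G(u)J(v-u).$$
Then $F(r)\le r^s$. Also $\eta(n)\to0$, because $G(u)J(v-u)$ is summable over all pairs and each pair eventually lies inside $B_n$.

Fix $\varepsilon\in(0,\frac12)$, and apply (3) with $|x|\ge r$ and $n=\varepsilon r$, so that $G_{B_n}(x)=0$. The terms with $|x-v|\ge n$ contribute at most $\eta(n)n^{-s}F(n)$. In every other term $|v|>r-n>n$, so $u\in B_n$ and $|v-u|>r-2n$. These terms contribute at most $b\chi^2(r-2n)^{-s}$. Hence
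$$F(r)\le A(1-2\varepsilon)^{-s}+\varepsilon^{-s}\eta(\varepsilon r)\,F(\varepsilon r). \tag{4}$$

The coefficient of $F(\varepsilon r)$ tends to $0$ as $r\to\infty$. Together with $F(r)\le r^s$, this gives $F(r)\le C+\frac12F(\varepsilon r)$ for all $r>0$. Taking the supremum over $r\le R$, which is finite, shows that $F\le2C$ everywhere. Now (4) gives $\limsup_{r\to\infty} F(r)\le A(1-2\varepsilon)^{-s}$. Let $\varepsilon\downarrow0$. ∎

In particular, $G(x)\le C|x|^{-s}$ for $x\ne0$. Since $m<\alpha$, the series defining $E_L$ converges absolutely.

## 3. Proof of the theorem

For real $L\ge1$ and a function $\varphi$ on $\mathbb R^d$, write
$$S_L\varphi=L^\alpha\sum_{z\in\mathbb Z^d}G(z)\,\varphi(z/L),\qquad w_{p,q}(u)=\min(|u|^p,|u|^q).$$

**Lemma 2.** *Let $0\le p<\alpha<q$. Then $\sup_{L\ge1}S_Lw_{p,q}<\infty$. If $\varphi$ is continuous and $|\varphi|\le Cw_{p,q}$, then*
$$\lim_{L\to\infty}S_L\varphi=A\int_{\mathbb R^d}\varphi(u)\,|u|^{-s}\,du .$$

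*Proof.* Let $[y]$ be a lattice point nearest to $y$. Then
$$S_L\varphi=\int_{\mathbb R^d}L^sG([Lu])\,\varphi([Lu]/L)\,du. \tag{5}$$
By Lemma 1, the integrand tends to $A|u|^{-s}\varphi(u)$ for $u\ne0$. It vanishes when $[Lu]=0$. Otherwise $|[Lu]|/L$ and $|u|$ are comparable, with constants depending only on $d$. So the integrand is bounded by $C|u|^{-s}w_{p,q}(u)$, which is integrable because $p<\alpha<q$. This bound gives the first claim, and dominated convergence gives the second. ∎

**Step 1: reduction.** Since $G$ is even, we may replace the Taylor remainder in $E_L$ by its even part,
$$\phi_a(u)=\frac{g(a+u)+g(a-u)}2-\sum_{j=0}^{m/2}P_{a,2j}(u).$$
Thus
$$L^\alpha E_L=\frac{(2L)^d}{\Sigma_L}\cdot\frac1{L^d}\sum_{x\in\mathbb Z^d}f(x/L)\,S_L\phi_{x/L}. \tag{6}$$
Uniformly in $a$, we have $|\phi_a|\le Cw_{m,m+2}$. For $|u|\le1$ this is Taylor's theorem, and for $|u|\ge1$ it holds term by term. Also, by dominated convergence,
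$$\frac{\Sigma_L}{(2L)^d}=\sum_zG(z)\,\frac{|\Lambda_L\cap(\Lambda_L+z)|}{(2L)^d}\longrightarrow\chi. \tag{7}$$

To identify the limits we use Pizzetti's formula: for $\theta$ uniform on $S^{d-1}$,
$$\mathbb E\,P_{a,2j}(\theta)=h_j\,\Delta^jg(a). \tag{8}$$
Here is the standard Gaussian proof. A standard Gaussian vector is $X=|X|\theta$, with $|X|$ and $\theta$ independent. For $k\in\mathbb R^d$,
$$\mathbb E(k\cdot X)^{2j}=\frac{(2j)!}{2^jj!}|k|^{2j},\qquad\mathbb E|X|^{2j}=d(d+2)\cdots(d+2j-2).$$
Dividing gives $\mathbb E(k\cdot\theta)^{2j}/(2j)!=h_j|k|^{2j}$. This is an identity of polynomials in $k$, and substituting $k=\nabla$ gives (8).

**Step 2: the case $\alpha\notin2\mathbb N$.** Here $m<\alpha<m+2$. By Lemma 2, $U_L(a):=S_L\phi_a$ is bounded uniformly in $a$ and $L$, and
$$U_L(a)\longrightarrow A\int\phi_a(u)|u|^{-s}du=A\,\mathcal Dg(a). \tag{9}$$
The equality holds because, by (8), $\phi_a$ and the bracket in (1) have the same mean on every sphere centred at $0$.

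**Step 3: the case $\alpha\in2\mathbb N$.** Here $\alpha=m+2$. Put
$$\psi_a(u)=\alpha\phi_a(u)-u\cdot\nabla\phi_a(u),\qquad\text{so that}\qquad t\frac{d}{dt}\big[t^\alpha\phi_a(z/t)\big]=t^\alpha\psi_a(z/t).$$
The Taylor expansion of $\phi_a$ at $0$ starts with $P_{a,\alpha}$. This term is homogeneous of degree $\alpha$, so $\alpha-u\cdot\nabla$ annihilates it. Hence $|\psi_a(u)|\le C|u|^{\alpha+1}$ for $|u|\le1$. For $|u|\ge1$, we have $|\psi_a(u)|\le C(|u|+|u|^{\alpha-2})\le C|u|^{\alpha-1}$. So $|\psi_a|\le Cw_{\alpha-1,\alpha+1}$ uniformly in $a$, and Lemma 2 applies to $\psi_a$.

In polar coordinates, $r^{-1-\alpha}\psi_a(r\theta)=-\partial_r\big[r^{-\alpha}\phi_a(r\theta)\big]$. The bracket tends to $P_{a,\alpha}(\theta)$ as $r\to0$, and to $0$ as $r\to\infty$. By Lemma 2 and (8),
$$\lim_{t\to\infty}S_t\psi_a=A\int_{S^{d-1}}P_{a,\alpha}(\theta)\,d\theta=AH_{\alpha/2}\,\Delta^{\alpha/2}g(a).$$
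Since $S_t|\psi_a|$ is uniformly bounded, we may integrate the derivative in $t$ term by term:
$$S_L\phi_a=S_1\phi_a+\int_1^LS_t\psi_a\,\frac{dt}t. \tag{10}$$
Moreover, $|S_1\phi_a|\le C\sum_zG(z)|z|^m<\infty$. Therefore $U_L(a):=S_L\phi_a/\log L$ is bounded uniformly in $a$ and $L\ge2$, and
$$U_L(a)\longrightarrow AH_{\alpha/2}\,\Delta^{\alpha/2}g(a). \tag{11}$$

**Step 4: averaging against $f$.** In both cases, $\partial_{a_i}U_L$ is the function $U_L$ built from $\partial_ig$ instead of $g$. Termwise differentiation is allowed because the series converge uniformly in $a$. So $\nabla U_L$ is also uniformly bounded, and
$$\frac1{L^d}\sum_xf(x/L)\,U_L(x/L)=\int fU_L+O(1/L). \tag{12}$$
By bounded convergence, $\int fU_L$ tends to the integral of $f$ against the limit in (9) or (11). Insert this and (7) into (6). Since $A/\chi=b\chi$, both (i) and (ii) follow. ∎

## 4. Two complements

Neither is needed for the theorem.

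### Rates

Alongside the theorem, [GP] give errors $O(L^{-\kappa})$ in (i) and $O((\log L)^{-\kappa})$ in (ii), for some $\kappa>0$. The shorter proof does not lose these.

**Proposition.** *The error is $O(L^{-\kappa})$ for some $\kappa>0$ in (i), and $O(1/\log L)$ in (ii).*

*Proof.* A pair in $\partial_n$ has $|u|>n/2$ or $|v-u|>n/2$, so Lemma 1 gives $\eta(n)=O(n^{-\alpha})$. Taking $\varepsilon=r^{-\delta}$ in (4), with $0<\delta\le\alpha/(1+s+\alpha)$, gives $F(r)\le A+O(r^{-\delta})$.

Summing (3) over $x$ gives $\sum_xG_{B_n}(x)\ge\chi-\chi\eta(n)$. Use (2) with $B=B_n$ and $n=|x|^{1/4}$. Then $\|V\|_\infty^2=O(|x|^{-s-\alpha})$ and $J(x+v-u)=J(x)(1+O(|x|^{-3/4}))$. Together with the upper bound, this gives
$$|x|^sG(x)=A+O(|x|^{-\delta})\qquad\text{for some }\delta\in(0,1).$$

Let $a\in\operatorname{supp}f$. Take $\varphi=\phi_a$ in (i) and $\varphi=\psi_a$ in (ii), with $p,q$ as in Steps 2 and 3. Then also $|u|\,|\nabla\varphi(u)|\le Cw_{p,q}(u)$. Indeed, Taylor's theorem gives this near $0$, and $\varphi$ is a polynomial of degree at most $m$ outside a fixed ball. So the integrand in (5) differs from its limit by at most
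$$C\min\big(1,(L|u|)^{-\delta}\big)|u|^{-s}w_{p,q}(u)\le CL^{-\kappa}|u|^{-s-\kappa}w_{p,q}(u),$$
where $0<\kappa<\min(\delta,q-\alpha,\alpha)$. The right side has integral $O(L^{-\kappa})$.

The weights in (7) are $1+O\big(((1+|z|)/L)^\kappa\big)$, so (7) also holds with error $O(L^{-\kappa})$. In (10), the accumulated error is $O(1)+\int_1^LO(t^{-\kappa})\,dt/t=O(1)$. The claim follows from (6) and (12). ∎

### The operator $\mathcal D$

We check the classical identity $C(\alpha,d)\,\mathcal D=(-\Delta)^{\alpha/2}$ for $\alpha\notin2\mathbb N$. It shows that $W_\alpha$ is the usual fractional Gaussian field [LSSW].

By (9), $\mathcal D$ is the Fourier multiplier with symbol
$$\int\Big(\cos(k\cdot u)-\sum_{j=0}^{m/2}\frac{(-1)^j(k\cdot u)^{2j}}{(2j)!}\Big)\frac{du}{|u|^s}.$$
This integral converges absolutely. Insert $|u|^{-s}=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-t|u|^2}dt$, integrate over $u$, and put $y=|k|^2/(4t)$. The symbol becomes
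$$\frac{\pi^{d/2}|k|^\alpha}{2^\alpha\,\Gamma(s/2)}\int_0^\infty\Big(e^{-y}-\sum_{j=0}^{m/2}\frac{(-y)^j}{j!}\Big)\frac{dy}{y^{1+\alpha/2}}.$$
Integrating by parts $m/2+1$ times shows that the last integral is $\Gamma(-\alpha/2)$. So the symbol is $|k|^\alpha/C(\alpha,d)$.
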